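\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{A short proof of the splitting-up theorem\\ for rough partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Friz and Oberhauser that the
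splitting-up method converges for stable rough partial differential
equations. The rough path is approximated by a smooth path that pauses at
the grid points, and for such a path the scheme is an exact solution of a
PDE with continuous coefficients. The argument covers time-dependent noise
coefficients and arbitrary dissections.
\end{abstract}

\section{Introduction}

The subject of this note is the splitting-up method for rough partial
differential equations (RPDEs)
\begin{equation}
du=F(x,u,Du,D^{2}u)\,d\xi+\Lambda(t,x,u,Du)\,d\bz
\ \text{ on }(0,T]\times\R^{e},\qquad u(0,\cdot)=u_{0}.  \label{RPDE}
\end{equation}
Here $\bz$ is a geometric $p$-rough path over $\R^{d}$ for some $p\geq1$,
and $\xi$ is continuous and nondecreasing. The function $F$ is continuous
and degenerate elliptic, and $\Lambda=(\Lambda_{1},\dots,\Lambda_{d})$ is
given by
\[
\Lambda_{i}(t,x,u,Du)=\sigma_{i}(t,x)\cdot Du+\nu_{i}(t,x)\,u+g_{i}(t,x)
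\]
with continuous coefficients. Let $\bP_{s,t}$ and $\bQ_{s,t}$ be the
solution operators of the two \emph{reduced equations}, in which $\Lambda$
resp.\ $F$ is set to zero. The splitting-up approximation is
\begin{equation}
u^{n;\mathrm{Split}}(t,\cdot)=\prod_{i=0}^{\lfloor nt\rfloor-1}
\left[\bQ_{i/n,(i+1)/n}\circ\bP_{i/n,(i+1)/n}\right](u_{0}),  \label{Split}
\end{equation}
with the factor $i=0$ acting first. Friz and Oberhauser
\cite[Theorem 13]{FO}\footnote{All references to \cite{FO} are to the arXiv
version. There the number of factors in (\ref{Split}) is misprinted as
$\lfloor tn^{-1}\rfloor$.} state that $u^{n;\mathrm{Split}}\rightarrow u$
locally uniformly whenever (\ref{RPDE}) and the reduced equations are
\emph{stable}, that is, their solutions depend continuously on $(\xi,\bz)$.

The idea of reading a splitting scheme as the solution of an equation with
other driving signals is used by Gy\"{o}ngy and Krylov \cite{GK} for linear
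SPDEs. Its combination with rough path stability is due to \cite{FO}, where
the ODE and RDE cases are credited to Lyons; see \cite{BO} for a survey. For
noise of Hamilton--Jacobi type, Gassiat and Gess \cite{GG} obtain a
Trotter--Kato formula from piecewise constant paths, whose jumps are
traversed in fictitious time, and Seeger \cite{Seeger} treats monotone
schemes by regularising the path and taking semi-relaxed limits. In finite
dimensions, rates for related schemes are given in \cite{FRS,Pang}. These
later results concern particular classes of equations, and we know of no
other proof of the general theorem.

In \cite{FO} the signals $\xi$ and $\bz$ are reparametrised so that they run
alternately at double speed. This is prepared by a convergence lemma for
time-changed rough paths, a description of the closure of the smooth
increasing paths, and a solution theory for PDEs that are discontinuous in
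time. The solution of the time-changed RPDE must then be identified with the
scheme. That step is carried out for RDEs, by geodesic approximation, and is
asserted for RPDEs. It fails when $\Lambda$ depends on $t$, as section
\ref{SecTime} shows.

We keep the principle that stability implies splitting, but we do not
reparametrise $\bz$. Our starting point is that \emph{if the noise pauses at
the grid points, then splitting only changes $\xi$}: one lets $\xi$ make all
of its increase during the pauses. Smooth paths with such pauses are dense
among geometric rough paths. The identification is therefore needed only for
$C^{1}$ signals, where it follows from uniqueness (lemma \ref{LemStep}). One
approximation step (lemma \ref{LemSmooth}) completes the proof. None of the
preparations just listed is needed, nor is a comparison principle or an
assumption of continuity in the initial datum.

\subsection{Background on viscosity solutions and rough paths}

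Spaces $\BUC$ of bounded, uniformly continuous functions carry the topology
of locally uniform convergence, as in \cite{CFO}. We write $w(t)$ for
$w(t,\cdot)$. Solutions of $\partial_{t}w=H(t,x,w,Dw,D^{2}w)$, with $H$
continuous, are continuous viscosity solutions. We use three elementary
facts about them.

\begin{description}
\item[(V1)] If $w^{m}$ solves $\partial_{t}w=H^{m}$ on an open set, and
$w^{m}\rightarrow w$ and $H^{m}\rightarrow H$ locally uniformly, then $w$
solves $\partial_{t}w=H$ there \cite[Section 6]{CIL}.

\item[(V2)] Let $\eta$ be $C^{1}$ with $\dot{\eta}>0$ on $(a,b)$. Then $v$
solves $\partial_{t}v=F$ on $(\eta_{a},\eta_{b})$ if and only if
$w(t)=v(\eta_{t})$ solves $\partial_{t}w=F\dot{\eta}$ on $(a,b)$. To see
this, compose test functions with $\eta$ or $\eta^{-1}$.

\item[(V3)] A solution on $(a,b)$ that is continuous up to $t=b$ satisfies
the equation at $t=b$ as well.\footnote{The argument is that of
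\cite[Section 10.2]{Evans}. If $w-\psi$ has a strict local maximum at
$(b,\hat{x})$, then $w-\psi-\varepsilon/(b-t)$ has local maxima at points
$(t_{\varepsilon},x_{\varepsilon})\rightarrow(b,\hat{x})$ with
$t_{\varepsilon}<b$. At these points
$\partial_{t}\psi\leq\partial_{t}\psi+\varepsilon/(b-t)^{2}\leq
H(t,x,w,D\psi,D^{2}\psi)$. Let $\varepsilon\rightarrow0$. Minima are treated
symmetrically.} Hence solutions on $[a,b]$ and $[b,c]$ that agree at $b$
join to a solution on $[a,c]$.
\end{description}

Let $\cG=C_{0}^{0,p\text{-var}}([0,T],G^{[p]}(\R^{d}))$ be the space of
geometric $p$-rough paths. It is the closure, in the metric
$d_{p\text{-var}}$, of the smooth paths, which we identify with their lifts
\cite{FV}. Call $\by\in\cG$ \emph{flat on} $[s,t]$ if its increments there
are those of a smooth path $y$ with $\dot{y}=0$ near $s$ and near $t$.

\begin{description}
\item[(R)] Given $\by\in\cG$ and $s<t$, there are $\by^{m}\rightarrow\by$ in
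$\cG$ that are flat on $[s,t]$ and have the same increments as $\by$ on
$[0,s]$ and on $[t,T]$.
\end{description}

Indeed, on $[s,t]$ the path $\by$ is a limit of smooth paths. These can be
taken flat, because $C_{c}^{\infty}(s,t)$ is dense in $L^{1}(s,t)$ and the
lift is continuous with respect to $1$-variation. Now concatenate with the
other two pieces of $\by$, which is a continuous operation by Chen's
relation.

We write $\by^{[s,t]}$ for the path that has the increments of $\by$ on
$[s,t]$ and is constant on $[0,s]$ and on $[t,T]$. It depends continuously
on $\by$ and is smooth when $\by$ is flat on $[s,t]$, so by (R) it always
lies in $\cG$.

As in \cite{FO}, $C_{0}^{1,+}$ is the set of $\eta\in C^{1}([0,T])$ with
$\eta_{0}=0$, $\eta_{T}=T$ and $\dot{\eta}>0$. We denote its uniform closure
$C_{0}^{1\text{-var},+}$ by $\cC$ and call the elements \emph{clocks}. A
clock is continuous and nondecreasing from $0$ to $T$. Every $C^{1}$
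function $\eta$ with these properties is a clock, since
\begin{equation}
\eta_{t}^{m}=(1-1/m)\,\eta_{t}+t/m  \label{Clock}
\end{equation}
lies in $C_{0}^{1,+}$ and converges to $\eta$ in $C^{1}$.

\section{Two examples}

This section illustrates the method and is not used later.

\subsection{Splitting RDEs}

Consider $dY=V(Y)\,d\xi+W(Y)\,d\bz$ with $C_{b}^{\infty}$ vector fields. The
solution is jointly continuous in the starting point, the clock and the
rough path \cite[Chapter 12]{FV}. On the $n$-th grid the scheme is a finite
composition of continuous maps. We can therefore choose a path $y^{n}$, flat
on every grid interval and within $1/n$ of $\bz$, whose scheme is within
$1/n$ of the scheme for $\bz$.

Let $\eta^{n}$ be a clock that, in each grid interval, makes the whole
increment of $\xi$ before $y^{n}$ starts to move. The ODE driven by
$(\eta^{n},y^{n})$ follows $V$ and $W$ in turn, so its values on the grid
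are exactly the scheme for $y^{n}$. Since
$(\eta^{n},y^{n})\rightarrow(\xi,\bz)$, the scheme converges to $Y$.

\subsection{A time-dependent coefficient\label{SecTime}}

Take $d=1$, $F\equiv0$ and $\Lambda(t,x,u,Du)=t$. This equation is stable,
with solution $u(t)=u_{0}+tz_{t}-\int_{0}^{t}z_{s}\,ds$. For $u_{0}=0$ and
$z_{t}=t$, the first step of the scheme with mesh $\Delta$ gives
$\Delta^{2}/2$. Running $z$ at double speed during the second half of the
step gives instead
\[
\int_{\Delta/2}^{\Delta}2t\,dt=\frac{3}{4}\Delta^{2}.
\]
Thus the time-changed solution of \cite{FO} need not agree with the scheme
on the grid. This difficulty does not arise below, because the noise is
never moved in time.

\section{Rough partial differential equations}

\subsection{Stability and solution operators}

For a $C^{1}$ clock $\eta$ and a smooth path $y$, equation (\ref{RPDE})
becomes the PDE
\begin{equation}
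\partial_{t}w=F(x,w,Dw,D^{2}w)\,\dot{\eta}_{t}
+\Lambda(t,x,w,Dw)\cdot\dot{y}_{t}.  \label{PDE}
\end{equation}

\begin{definition}
\label{DefStable}Equation (\ref{RPDE}) is stable if the following holds for
each initial datum $\varphi\in\BUC(\R^{e})$. For $\eta\in C_{0}^{1,+}$ and
smooth $y$, equation (\ref{PDE}) has a unique solution in
$\BUC([0,T]\times\R^{e})$ with $w(0)=\varphi$, and this solution extends to
a continuous map
\[
\cC\times\cG\ni(\eta,\by)\mapsto U(\varphi;\eta,\by)\in\BUC([0,T]\times\R^{e}),
\]
where $\cC$ carries the uniform metric.
\end{definition}

An equation that is stable in the sense of \cite[Definition 12]{FO} is
stable in this sense.\footnote{That definition asks for convergence to the
same limit along every approximating sequence that converges uniformly with
bounded variation norms. This includes the sequences converging in
$\cC\times\cG$, and a diagonal argument then gives continuity on
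$\cC\times\cG$. Stability refers to all initial data in \cite{FO} as well:
this is what defines $\bP$ and $\bQ$ on the whole of $\BUC(\R^{e})$ there.}
Applying (V1) to the clocks (\ref{Clock}), we see that
\begin{equation}
U(\varphi;\eta,y)\text{ solves (\ref{PDE}) for every }C^{1}\text{ clock }
\eta\text{ and every smooth }y.  \label{Solves}
\end{equation}

Suppose from now on that the two reduced equations are stable. Let
$h\mapsto\bP_{h}\varphi$, $0\leq h\leq T$, be the $\BUC$ solution of
$\partial_{t}v=F$ with $v(0)=\varphi$. By (V2) and continuity in the clock,
the solution of $dv=F\,d\xi$ is $t\mapsto\bP_{\xi_{t}}\varphi$. Its solution
operator between times $s$ and $t$ is accordingly
$\bP_{s,t}=\bP_{\xi_{t}-\xi_{s}}$.

To solve $dw=\Lambda\,d\by$ from time $s$ to time $t$ is to drive this
equation by $\by^{[s,t]}$. We write $\bQ_{s,t}^{\by}\varphi$ for the
terminal value of the resulting solution with datum $\varphi$, so that
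$\bQ_{s,t}=\bQ_{s,t}^{\bz}$. By stability, $\bQ_{s,t}^{\by}\varphi$ is
continuous in $\by$ for each fixed $\varphi$.

\subsection{PDEs with alternating signals}

\begin{definition}
Let $\eta$ be a $C^{1}$ clock and let $\by$ be flat on $[s,t]$. We say that
$\eta$ precedes $\by$ on $[s,t]$ if, for some $r\in[s,t)$,
\[
\dot{\eta}>0\text{ and }\dot{y}=0\text{ on }(s,r),\qquad
\dot{\eta}=0\text{ on }(r,t).
\]
\end{definition}

This can be arranged with any prescribed increment $h=\eta_{t}-\eta_{s}$. If
$h=0$, take $r=s$. Otherwise choose $r>s$ with $\dot{y}=0$ on $(s,r)$, and
let $\dot{\eta}$ be a continuous bump of mass $h$ that is positive exactly
on $(s,r)$. Such bumps vanish at $s$ and $t$, so choices made on adjacent
intervals fit together to a $C^{1}$ function.

\begin{lemma}
\label{LemStep}Let $\eta$ precede $\by$ on $[s,t]$ and let
$w\in\BUC([s,t]\times\R^{e})$ solve (\ref{PDE}) on $(s,t)$. Then
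\[
w(t)=\bQ_{s,t}^{\by}\,\bP_{\eta_{t}-\eta_{s}}\,w(s).
\]
\end{lemma}

\begin{proof}
Put $h=\eta_{t}-\eta_{s}=\eta_{r}-\eta_{s}$ and define
$v\in\BUC([0,h]\times\R^{e})$ by $v(\eta_{\tau}-\eta_{s})=w(\tau)$ for
$\tau\in[s,r]$. On $(s,r)$ the equation reads $\partial_{t}w=F\dot{\eta}$,
so $\partial_{t}v=F$ by (V2). By (V3), setting $v(h+\tau)=\bP_{\tau}v(h)$
extends $v$ to a solution on $[0,T]$. Uniqueness gives $w(r)=\bP_{h}w(s)$.

On $(r,t)$ the equation reads $\partial_{t}w=\Lambda\cdot\dot{y}$. Extend
$w|_{[r,t]}$ to $[0,T]$, constant in time before $r$ and after $t$. By (V3)
this solves the equation with $F\equiv0$ driven by the smooth path
$\by^{[s,t]}$. Uniqueness gives $w(t)=\bQ_{s,t}^{\by}w(r)$.
\end{proof}

\section{Splitting RPDEs}

Fix $\xi\in\cC$ and $u_{0}\in\BUC(\R^{e})$. For a dissection
$\cD=\{0=t_{0}<\dots<t_{N}=T\}$ put $I_{k}=[t_{k-1},t_{k}]$ and
$h_{k}=\xi_{t_{k}}-\xi_{t_{k-1}}$. The scheme with noise $\by\in\cG$ is
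\[
\bS_{0}^{\cD}(\by)=u_{0},\qquad
\bS_{k}^{\cD}(\by)=\bQ_{t_{k-1},t_{k}}^{\by}\,\bP_{h_{k}}\,
\bS_{k-1}^{\cD}(\by),\quad k=1,\dots,N.
\]
We omit $\cD$ when it is clear from the context.

\begin{theorem}
\label{Main}Suppose that (\ref{RPDE}) and the two reduced equations are
stable. Let $\bz\in\cG$ and $u=U(u_{0};\xi,\bz)$. Then for all dissections
$\cD^{n}=\{t_{k}^{n}\}$ with mesh tending to zero, and every compact
$K\subset\R^{e}$,
\begin{equation}
\max_{k}\left\vert\bS_{k}^{\cD^{n}}(\bz)-u(t_{k}^{n})\right\vert_{\infty;K}
\rightarrow0\quad\text{as }n\rightarrow\infty.  \label{Conv}
\end{equation}
In particular, $u^{n;\mathrm{Split}}\rightarrow u$ locally uniformly on
$[0,T]\times\R^{e}$.
\end{theorem}

We want to flatten $\bz$ without changing the scheme by much. As in
Lindeberg's replacement argument, we treat one interval at a time. We start
from the last one, so that everything after the current interval is already
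smooth.

\begin{lemma}
\label{LemSmooth}Under the assumptions of theorem \ref{Main}, fix $\cD$ and
$1\leq j\leq N$. Let $\by\in\cG$ be flat on $I_{k}$ for all $k>j$, and let
$\by^{m}\rightarrow\by$ be given by (R) on $I_{j}$. Then
$\bS_{k}(\by^{m})\rightarrow\bS_{k}(\by)$ locally uniformly for every $k$.
\end{lemma}

\begin{proof}
For $k<j$ we have $\bS_{k}(\by^{m})=\bS_{k}(\by)$. For $k=j$ the claim is
the continuity of $\bQ_{t_{j-1},t_{j}}^{\by}\varphi$ in $\by$, for the fixed
datum $\varphi=\bP_{h_{j}}\bS_{j-1}(\by)$.

It remains to treat $k>j$, so let $j<N$. Choose a $C^{1}$ clock $\eta$ that
vanishes on $[0,t_{j}]$ and precedes $\by$, with increment $h_{k}$, on each
$I_{k}$ with $k>j$. (To meet the normalisation $\eta_{T}=T$, first move
$t_{N}$ slightly to the left, inside the final pause of $\by$, keeping
$h_{N}$. This changes no $\bS_{k}(\by)$ or $\bS_{k}(\by^{m})$, and $\eta$
can rise to $T$ on $[t_{N},T]$.) Set
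\[
w^{m}=U\big(\varphi;\eta,(\by^{m})^{[t_{j-1},T]}\big),\qquad
w=U\big(\varphi;\eta,\by^{[t_{j-1},T]}\big).
\]
By stability $w^{m}\rightarrow w$, so it suffices to identify the values of
$w^{m}$ and $w$ at $t_{k}$.

The path driving $w^{m}$ is smooth, so $w^{m}$ solves (\ref{PDE}) by
(\ref{Solves}). Lemma \ref{LemStep}, applied on $[0,t_{j}]$ with $r=0$ and
then on $I_{j+1},\dots,I_{N}$, gives $w^{m}(t_{k})=\bS_{k}(\by^{m})$ for
$k\geq j$. By the case $k=j$ it follows that $w(t_{j})=\bS_{j}(\by)$. On
$(t_{j},T)$ the PDE solved by $w^{m}$ does not depend on $m$, so $w$ solves
it too, by (V1). Lemma \ref{LemStep} now gives $w(t_{k})=\bS_{k}(\by)$ for
$k>j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $K$ and $n$, and take $\cD=\cD^{n}$. Starting from $\bz$, apply lemma
\ref{LemSmooth} for $j=N,N-1,\dots,1$, each time replacing the current path
by an approximation with $m$ large. This yields a path $y^{n}$, flat on
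every $I_{k}$, with
\begin{equation}
d_{p\text{-var}}(y^{n},\bz)
+\max_{k}\left\vert\bS_{k}(y^{n})-\bS_{k}(\bz)\right\vert_{\infty;K}
\leq1/n.  \label{Close}
\end{equation}
Let $\eta^{n}$ be a $C^{1}$ clock that precedes $y^{n}$ on each $I_{k}$ with
increment $h_{k}$, and put $u^{n}=U(u_{0};\eta^{n},y^{n})$. By
(\ref{Solves}) and lemma \ref{LemStep},
\begin{equation}
u^{n}(t_{k}^{n})=\bS_{k}(y^{n})\quad\text{for all }k.  \label{Exact}
\end{equation}
The clocks $\eta^{n}$ and $\xi$ are nondecreasing and agree on $\cD^{n}$, so
$|\eta^{n}-\xi|_{\infty}\leq\max_{k}h_{k}\rightarrow0$. Hence
$(\eta^{n},y^{n})\rightarrow(\xi,\bz)$, and by stability
$u^{n}\rightarrow u$ uniformly on $[0,T]\times K$. Together with
(\ref{Close}) and (\ref{Exact}) this proves (\ref{Conv}).

For the last assertion take $\cD^{n}=\{i/n:0\leq i\leq nT\}\cup\{T\}$. Then
$u^{n;\mathrm{Split}}(t)=\bS_{\lfloor nt\rfloor}^{\cD^{n}}(\bz)$, and
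$u(\lfloor nt\rfloor/n)\rightarrow u(t)$ uniformly because $u$ is uniformly
continuous.
\end{proof}

\begin{remark}
The proof of lemma \ref{LemSmooth} is needed only because stability does not
include continuity in the initial datum. If $\bP_{h}\varphi$ and
$\bQ_{s,t}^{\by}\varphi$ are known to be jointly continuous in
$(\varphi,\by)$ (compare \cite[Theorem 1]{CFO}), then (\ref{Close}) follows
directly from (R). The affine form of $\Lambda$ was not used anywhere.
\end{remark}

\section{Applications to stochastic PDEs}

Theorem \ref{Main} applies to each realisation of a random rough path. Take
$\xi_{t}=t$ and $2<p<3$, and let $\bz$ be Brownian motion $B$ enhanced with
its L\'{e}vy area, which lies in $\cG$ almost surely \cite{FV}. Whenever the
three equations are stable, we obtain almost sure, locally uniform
convergence of the splitting scheme for
\[
du=F(x,u,Du,D^{2}u)\,dt+\Lambda(t,x,u,Du)\circ dB.
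\]
The verification of stability is a separate question. For the linear
equations of filtering and for Hamilton--Jacobi--Bellman equations we refer
to \cite[Section 4.3]{FO}. The exceptional null set does not depend on the
dissections, so these may be chosen as functions of the Brownian path.

\begin{thebibliography}{99}

\bibitem{BO} C.~Bayer and H.~Oberhauser. Splitting methods for SPDEs: from
robustness to financial engineering, optimal control and nonlinear
filtering. In \emph{Splitting Methods in Communication, Imaging, Science,
and Engineering}. Springer, 2016.

\bibitem{CFO} M.~Caruana, P.~Friz and H.~Oberhauser. A (rough) pathwise
approach to a class of non-linear stochastic partial differential equations.
\emph{Ann. Inst. H. Poincar\'{e} Anal. Non Lin\'{e}aire} 28 (2011), 27--46.
arXiv:0902.3352.

\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions. User's guide to
viscosity solutions of second order partial differential equations.
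\emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{Evans} L.~C. Evans. \emph{Partial Differential Equations}. Second
edition, American Mathematical Society, 2010.

\bibitem{FRS} J.~Foster, G.~dos Reis and C.~Strange. High order splitting
methods for SDEs satisfying a commutativity condition. \emph{SIAM J. Numer.
Anal.} 62 (2024).

\bibitem{FO} P.~Friz and H.~Oberhauser. On the splitting-up method for rough
(partial) differential equations. \emph{J. Differential Equations} 251
(2011), 316--338. arXiv:1008.0513.

\bibitem{FV} P.~Friz and N.~Victoir. \emph{Multidimensional Stochastic
Processes as Rough Paths: Theory and Applications}. Cambridge University
Press, 2010.

\bibitem{GG} P.~Gassiat and B.~Gess. Regularization by noise for stochastic
Hamilton--Jacobi equations. \emph{Probab. Theory Related Fields} 173 (2019).
arXiv:1609.07074.

\bibitem{GK} I.~Gy\"{o}ngy and N.~Krylov. On the splitting-up method and
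stochastic partial differential equations. \emph{Ann. Probab.} 31 (2003),
564--591.

\bibitem{Pang} P.~H.~C. Pang. Convergence rate in the splitting-up method
for rough differential equations. arXiv:2412.00432, 2024.

\bibitem{Seeger} B.~Seeger. Approximation schemes for viscosity solutions of
fully nonlinear stochastic partial differential equations. \emph{Ann. Appl.
Probab.} 30 (2020). arXiv:1802.04740.

\end{thebibliography}

\end{document}
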